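\documentclass[twoside,centertags]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{exm}[equation]{Example}

\newcommand{\C}[1]{\mathscr{#1}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\CAlg}{\operatorname{CAlg}}
\newcommand{\CMon}{\operatorname{CMon}}
\newcommand{\wa}{{\boldsymbol{\alpha}}}
\newcommand{\wb}{{\boldsymbol{\beta}}}
\newcommand{\wg}{{\boldsymbol{\gamma}}}

\begin{document}

\title{On fibrant objects in a monoidal model category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every pointed presentably symmetric monoidal $\infty$-category is presented by a symmetric monoidal model category in which all objects are fibrant. Without base points, all objects but the initial one can be made fibrant, and this exception cannot be avoided. As an application we obtain a converse to Lewis's theorem: the tensor unit can be made both fibrant and cofibrant if and only if all its endomorphisms are strict.
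\end{abstract}

\maketitle

In this paper all monoidal structures and monoidal functors are symmetric, and monoidal functors are strong unless we call them lax. A \emph{monoidal model category} \cite{Hov99,SS00} is a closed monoidal category $(\C M,\otimes,\unit)$ with a model structure subject to two conditions:
\begin{itemize}
\item \emph{Push-out product axiom}: The push-out product $f\odot g$ of two cofibrations is a cofibration, which is trivial as soon as $f$ or $g$ is.
\item \emph{Unit axiom}: For some cofibrant resolution $q\colon\tilde\unit\to\unit$, the map $q\otimes X$ is a weak equivalence whenever $X$ is cofibrant.
\end{itemize}
The \emph{very strong unit axiom} \cite{Mur15} asks for the second condition with $X$ arbitrary. Let $\C M^\flat\subset\C M$ consist of the cofibrant objects and the objects isomorphic to $\unit$. Inverting weak equivalences in $\C M^\flat$ produces a monoidal $\infty$-category $\C M_\infty$, see \cite[\S2]{Ara26}. We call $\C M$ a \emph{model} of a monoidal $\infty$-category $\C C$ if $\C M_\infty\simeq\C C$.

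Nikolaus and Sagave \cite{NS17} proved that $\C C$ has a combinatorial model if it is \emph{presentably monoidal}, i.e.~presentable with a tensor product preserving colimits in each variable. Arakawa \cite[Theorem A]{Ara26} proved that any two combinatorial models satisfying the very strong unit axiom are joined by a zigzag of monoidal Quillen equivalences. The remaining problem is how good a model can be. The models in \cite{NS17,BC20} behave like symmetric spectra with the positive model structure. Muro showed that one can always have a cofibrant unit.

\begin{thm}[{\cite[Theorems 1 and 3, Remark 4]{Mur15}}]\label{muro}
A combinatorial monoidal model category $\C M$ satisfying the very strong unit axiom has a second combinatorial monoidal model structure $\tilde{\C M}$, with the same weak equivalences, more cofibrations, and cofibrant unit. It inherits right properness and the monoid axiom from $\C M$. An object $X$ is fibrant in $\tilde{\C M}$ exactly when it is fibrant in $\C M$ and each map $\tilde\unit\to X$ factors through $q$ up to homotopy.
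\end{thm}

The price is that fibrant objects become scarcer. Here we are interested in the opposite virtue, that of the $S$-modules of \cite{EKMM97}, where \emph{all objects are fibrant}. In such a category there is no need to derive the functors $\Hom(X,-)$ with $X$ cofibrant, right properness is automatic, and model structures lift to algebras by the path object argument. If we forget the tensor product, every combinatorial model category is Quillen equivalent to one with this property, by work of Nikolaus \cite{Nik11} and Bourke \cite{Bou20}. Their construction does not provide a monoidal structure and, as far as we know, monoidal examples have only been found case by case. Our main result says that $S$-modules have an analogue in every pointed presentably monoidal $\infty$-category, in particular in every stable one.

\begin{thm}\label{pointed}
Any pointed presentably monoidal $\infty$-category $\C C$ has a simplicial combinatorial model $\C M$ in which all objects are fibrant. It satisfies the very strong unit axiom and the monoid axiom. Commutative monoids in $\C M$ carry a transferred model structure, which presents the $\infty$-category $\CAlg(\C C)$ of $E_\infty$-algebras.
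\end{thm}

Together with Arakawa's theorem, this shows that a pointed combinatorial monoidal model category satisfying the very strong unit axiom is monoidally Quillen equivalent, through a zigzag, to one where all objects are fibrant. Theorem \ref{pointed} is a case of the following statement.

\begin{thm}\label{general}
Any presentably monoidal $\infty$-category $\C C$ has a simplicial combinatorial model $\C M$ satisfying the very strong unit axiom in which all non-initial objects are fibrant, and whose commutative monoids carry a transferred model structure presenting $\CAlg(\C C)$. We can also arrange that the initial object is fibrant and that the monoid axiom holds, provided that either
\begin{enumerate}
\item[(a)] $\C C$ is pointed, or
\item[(b)] no finite, possibly empty, tensor product of non-initial objects of $\C C$ admits a map to the initial object.
\end{enumerate}
\end{thm}

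\begin{exm}
Case (a) covers motivic spectra, localizations of spectra and of equivariant spectra at homology theories, and derived categories of sheaves of modules, whether or not there are enough projectives. The usual models for these are Bousfield localizations, where fibrancy is a serious restriction. Case (b) covers $\infty$-operads with the Boardman--Vogt tensor product.
\end{exm}

The exception in Theorem \ref{general} is necessary.

\begin{prop}\label{counter}
There is a presentably monoidal $\infty$-category which has no model with fibrant initial object.
\end{prop}

The unit is fibrant in Theorem \ref{general} and cofibrant in Theorem \ref{muro}. Lewis's theorem \cite{Lew91} says that a topological category of spectra cannot enjoy both properties. By combining the two theorems we determine exactly when both can be had. An element of $\pi_0\End_{\C C}(\unit)$ is \emph{strict} if it is the image of the generator under a map of $E_\infty$-monoids $\mathbb N\to\End_{\C C}(\unit)$, where the target carries its multiplicative structure.

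\begin{thm}\label{lewis}
For a presentably monoidal $\infty$-category $\C C$, the following are equivalent:
\begin{enumerate}
\item $\C C$ has a model whose unit is fibrant and cofibrant.
\item $\C C$ has a combinatorial model whose unit is fibrant and cofibrant.
\item All elements of $\pi_0\End_{\C C}(\unit)$ are strict.
\end{enumerate}
\end{thm}

The implication $(1)\Rightarrow(3)$ is an easy variant of Lewis's argument. The new part is the converse.

\begin{exm}
Condition (3) holds if $\End_{\C C}(\unit)$ is discrete, e.g.~for the derived category of a scheme. It holds if $\C C$ is stable and rational, since the free $E_\infty$-algebra on $\unit$ is then the monoid algebra $\unit[\mathbb N]$.

It fails for spectra. If $-1$ were strict, it would come from a map of spectra $H\mathbb Z\to gl_1S$, so $\eta$ would annihilate it in $\pi_*gl_1S$. However, the infinite loop map $J\colon O\to GL_1S$ is bijective on $\pi_0$ and $\pi_1$, and $\eta\colon\pi_1ko\to\pi_2ko$ is non-trivial. Notice that no enrichment is assumed in (1).
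\end{exm}

We will obtain these results from a theorem about presheaves, which we now state. Let $\C B$ be a small permutative category. The category $\C E=\C E(\C B)$ has as objects the finite families $z=(z_s)_{s\in S}$ of objects of $\C B$. A morphism $z'\to z$ is a map of index sets $\varphi\colon S'\to S$ together with morphisms $\bigotimes_{\varphi(s')=s}z'_{s'}\to z_s$ for all $s\in S$. It is monoidal under disjoint union.

Let $\C N$ be the category of presheaves on $\C E$ with values either in simplicial sets, \emph{the unpointed case}, or in pointed simplicial sets, \emph{the pointed case}. These presheaves are right modules over the operad underlying $\C B$, compare \cite{Fre09}. An element of $X(z)_n$ is said to have \emph{shape} $(z,n)$. It is \emph{null} if it is a base point, so nothing is null in the unpointed case. We denote by $h_z$ the representable presheaves, and regard simplicial sets as presheaves concentrated in the empty family. In the pointed case, disjoint base points are added to both. The Day convolution is given by
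\begin{equation}\label{day}
(X\otimes Y)(z)=\coprod_{S=S_1\amalg S_2}X(z|_{S_1})\times Y(z|_{S_2}),
\end{equation}
with wedge and smash product in the pointed case. Indeed, this is true for representables, and both sides preserve colimits in each variable. Hence the injective model structure on $\C N$, whose cofibrations are the monomorphisms, is monoidal. We write $[Y,X]$ for the internal morphism object.

Let $J$ be a set of monomorphisms $j\colon A_j\to B_j$ in $\C N$. A \emph{$J$-algebra} is a presheaf $X$ with sections
$$s_j\colon[A_j,X]\longrightarrow[B_j,X],\qquad j\in J,$$
of the restriction maps such that, for all $j,k\in J$, including $j=k$,
$$s_js_k=s_ks_j\colon[A_j\otimes A_k,X]\longrightarrow[B_j\otimes B_k,X].$$
Here $s_j$ acts on the first variable and $s_k$ on the second. Morphisms are maps commuting with all $s_j$.

\begin{thm}\label{monad}
Equip $\C N$ with a monoidal model structure which is a left Bousfield localization of the injective one. Let $J$ be a set of trivial cofibrations such that $A_j(\varnothing)=B_j(\varnothing)$ and, in the unpointed case, $A_j$ is non-empty, for all $j\in J$. Then $J$-algebras form a locally presentable closed monoidal category, the forgetful functor $U$ has a monoidal left adjoint $F$, and $X\to UFX$ is a trivial cofibration for any presheaf $X$.
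\end{thm}

The idea of choosing fillers comes from \cite{Gar09,Nik11}, and it is classical that commuting operations yield closed categories \cite{Koc71}. The content of the theorem is its last claim, that forcing the fillers to commute strictly does not change homotopy types. We prove it by finding normal forms in $FX$, which resemble those of Cartier and Foata \cite{CF69} for partially commutative monoids. The hypotheses of Theorem \ref{monad} are in force until the end of its proof.

We begin with a way of arguing elementwise in $[Y,X]$. An element $f$ of shape $(z,n)$ is a collection of maps $Y(w)\times\Delta^n\to X(w\amalg z)$, natural in $w$, and null on null elements of $Y$. The \emph{members} of $f$ are the values $f(y,\theta)$, where $y\in Y(w)_m$ and $\theta\colon[m]\to[n]$ is \emph{surjective}.

\begin{lem}\label{members}
Suppose that elements $f(y,\theta)\in X(w\amalg z)_m$ are given for all such $y$ and $\theta$. Assume that they are natural in $w$, natural for the simplicial operators $\psi$ such that $\theta\psi$ is surjective, and null when $y$ is null. Then they are the members of a unique $f\in[Y,X](z)_n$.
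\end{lem}

\begin{proof}
It suffices to see that $K\times\Delta^n$ is the colimit of its simplices with surjective second component, for any simplicial set $K$. Both sides preserve colimits in $K$, so let $K=\Delta^p$. Any chain in $[p]\times[n]$ lies in a maximal chain, and maximal chains surject onto $[n]$. Two maximal chains containing a given chain are connected by flips of corners which do not belong to the given chain. The common face of the two sides of a flip still surjects onto $[n]$. Hence the map from the colimit is bijective.
\end{proof}

In particular, for a subpresheaf $X'\subset X$, we have $f\in[Y,X']$ if and only if all members of $f$ are in $X'$. In Lemmas \ref{families}--\ref{step} the presheaf $Y$ is assumed to be non-empty in the unpointed case, so that any non-null $f$ has a non-null member. Tensor products of $A_j$'s and $B_j$'s are allowed as $Y$.

A \emph{letter} of shape $(z,n)$ and \emph{type} $j\in J$ is a triple $\alpha=(T,j,b)$, where $T$ is a subset of the index set $S$ of $z$, called the \emph{support}, and $b\in B_j(z|_T)_n$ does not lie in $A_j$. Supports are non-empty, because $A_j(\varnothing)=B_j(\varnothing)$. Letters are \emph{disjoint} if their supports are. If $\theta\colon[m]\to[n]$ is surjective then it has a section, so $\theta^*\alpha=(T,j,\theta^*b)$ is a letter of shape $(w\amalg z,m)$ for any $w$, and it determines $\alpha$.

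A \emph{partial algebra} is a presheaf $X$ with subpresheaves $D_jX\subset[A_j,X]$ and maps $s_j\colon D_jX\to[B_j,X]$ such that $s_j(f)$ extends $f$. Morphisms preserve the $D_j$ and commute with the $s_j$. Given a letter $\alpha=(T,j,b)$ and $f\in D_jX(z|_{S\setminus T})_n$, we put
$$\alpha f=s_j(f)(b)\in X(z)_n$$
and say that $\alpha$ \emph{divides} this element. Null elements are divisible by all letters of their shape. The presheaf $[Y,X]$ is a partial algebra with $D_j[Y,X]=[Y,D_jX]$. There we have
$$(\alpha f)(y,\theta)=(\theta^*\alpha)f(y,\theta),$$
and $\alpha f$ is defined if and only if all the right hand sides are.

A partial algebra $X$ is \emph{factorial} if, for any letters $\alpha$ and $\beta$ of the same shape and of types $j$ and $k$, the following conditions hold:
\begin{enumerate}
\item[(F1)] If $\alpha f=\alpha g$ then $f=g$.
\item[(F2)] If $\alpha f=\beta g$ is non-null and $\alpha\neq\beta$, then $\alpha$ and $\beta$ are disjoint and there is $h\in[A_j\otimes A_k,X]$ with $f=\beta h$ and $g=\alpha h$.
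\item[(F3)] If $\alpha$ and $\beta$ are disjoint, $h\in[A_j\otimes A_k,X]$, and $\alpha(\beta h)$ is defined, then $s_js_kh$ and $s_ks_jh$ are defined and equal.
\end{enumerate}
By (F1), $\alpha f$ is null only if $f$ is.

\begin{lem}\label{families}
If $X$ is factorial then so is $[Y,X]$. Moreover, a letter $\alpha$ divides $f\in[Y,X]$ if and only if $\theta^*\alpha$ divides $f(y,\theta)$ for all members.
\end{lem}

\begin{proof}
Conditions (F1) and (F3) are checked member by member. If all members of $f$ are divisible, then the quotients are unique by (F1). They are therefore natural, and Lemma \ref{members} assembles them into a quotient of $f$.

In the situation of (F2), a non-null member shows that $\alpha$ and $\beta$ are disjoint. For each $(y,\theta)$ we get $h(y,\theta)$ from (F2) in $X$, or we take it to be null if the corresponding member is null. It is unique by (F1) in $[A_j,X]$, so these elements assemble too.
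\end{proof}

A \emph{word} $\wa$ is a possibly empty set of pairwise disjoint letters of a given shape. Let $A_\wa$ be the tensor product of the $A_j$, with one factor for each letter. Let $D_\wa X\subset[A_\wa,X]$ be the subpresheaf where the composites of the corresponding operations $s_j$, in all possible orders, are defined and agree. It only depends on the types of the letters. For $g\in D_\wa X$ of the complementary shape, $\wa g$ denotes the result of applying all letters of $\wa$ to $g$, in any order.

\begin{lem}\label{words}
Let $X$ be factorial, $\wa=\{\alpha_1,\dots,\alpha_r\}$ a word, and $g\in[A_\wa,X]$. If $\alpha_1(\alpha_2(\cdots\alpha_rg))$ is defined then $g\in D_\wa X$.
\end{lem}

\begin{proof}
Write $s_i$ for the operation corresponding to $\alpha_i$. By (F3) and Lemma \ref{families}, whenever $\alpha_i(\alpha_lh)$ is defined in some $[Y,X]$ we have
$$\alpha_i(\alpha_lh)=\alpha_l(\alpha_ih),\qquad s_i(\alpha_lh)=\alpha_l(s_ih),$$
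with all terms defined. The first formula shows that the hypothesis holds for any ordering of $\wa$. With the second one we move $s_1$ to the right, and find that $\alpha_2(\cdots\alpha_r(s_1g))$ is defined. By induction on $r$, all composites which apply $s_1$ first are defined on $g$ and agree. The same goes for any $s_i$. Finally, $s_is_lg=s_ls_ig$ by (F3), applied to an ordering where $\alpha_i$ and $\alpha_l$ come last.
\end{proof}

We now adjoin one layer of operations to a factorial partial algebra $X$. A \emph{pair} of shape $(z,n)$ is a word $\wa$ of that shape together with a non-null $g\in[A_\wa,X](z')_n$, where $z'$ is the part of $z$ outside the supports of $\wa$. Pairs, with a null element added in the pointed case, form a presheaf $\Pi X$. Restriction maps act on $g$ and on each triple $(T,j,b)$, under the following convention. A triple with $b\in A_j$ is deleted from the word and $b$ is substituted in $g$, and $(\wa,g)$ is the null element if $g$ is null.

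By Lemma \ref{words}, there is a partial order on each $\Pi X(z)_n$ given by
$$(\wa,\wb g)\leq(\wa\cup\wb,g)$$
whenever $\wb g$ is defined in $[A_\wa,X]$. The null element is only comparable to itself. Restriction maps are monotone, since $s_j$ is a map of presheaves and $s_j(f)$ extends $f$. Let $X^\sharp$ be the presheaf of connected components, and $\langle\wa,g\rangle$ the component of $(\wa,g)$.

\begin{lem}\label{normal}
Each component has a greatest element, its \emph{normal form}. A pair $(\wa,g)$ is a normal form if and only if no letter divides $g$. A letter occurs in the normal form of $\langle\wa,g\rangle$ if and only if it is in $\wa$ or it divides $g$. If $\langle\wa,g\rangle=\langle\wa,g'\rangle$ then $g=g'$.
\end{lem}

\begin{proof}
The order is generated by the relations where $\wb$ has one letter. The length of chains is bounded by the size of the index set of $z$, since supports are non-empty. Two distinct one-letter steps starting at the same pair have a common upper bound, by (F1) and (F2) in $[A_\wa,X]$. The first two claims follow by Newman's diamond lemma. If the normal form of $\langle\wa,g\rangle$ is $(\wa\cup\wb,h)$ then $g=\wb h$. This determines $g$ and shows that all letters in $\wb$ divide it. Conversely, if $g=\beta g_1$ then $(\wa\cup\{\beta\},g_1)$ lies below the normal form.
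\end{proof}

In particular, $x\mapsto\langle\varnothing,x\rangle$ embeds $X$ in $X^\sharp$. There is also a natural map
$$\iota\colon[Y,X]^\sharp\longrightarrow[Y,X^\sharp],\qquad \iota\langle\wg,h\rangle(y)=\langle\wg,h(y)\rangle.$$

\begin{lem}\label{iota}
Let $(\wg,h)$ be a normal form for $[Y,X]$. A letter $\beta$ belongs to $\wg$ if and only if $\theta^*\beta$ occurs in the normal form of each non-null member $\langle\theta^*\wg,h(y,\theta)\rangle$ of $\iota\langle\wg,h\rangle$. The map $\iota$ is injective.
\end{lem}

\begin{proof}
Letters in $\wg$ clearly have this property. Suppose that some $\beta\notin\wg$ has it. By Lemma \ref{normal}, $\beta$ is disjoint from $\wg$ and $\theta^*\beta$ divides each non-null $h(y,\theta)$. It divides the null ones too, so $\beta$ divides $h$ by Lemma \ref{families}, which is impossible. Hence $\iota\langle\wg,h\rangle$, which is non-null, determines $\wg$. It then determines the members of $h$, by the last claim in Lemma \ref{normal}.
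\end{proof}

We can therefore make $X^\sharp$ a partial algebra by setting
$$D_jX^\sharp=\iota\big([A_j,X]^\sharp\big),\qquad s_j(\iota\langle\wg,h\rangle)(b)=\langle\wg\cup\{(T,j,b)\},h\rangle,$$
where $T$ is the index set of the shape of $b$, and the convention above applies if $b\in A_j$. The inclusion $X\subset X^\sharp$ is a morphism, and $[A_j,X]\subset D_jX^\sharp$. We say that an injective morphism of partial algebras $X\subset X'$ is \emph{closed} if $f\in D_jX'$ and $\alpha f\in X$ imply $f\in D_jX$, for any letter $\alpha$ of type $j$.

\begin{lem}\label{step}
If $X$ is factorial then so is $X^\sharp$, and $X\subset X^\sharp$ is closed. In $X^\sharp$, the composites $s_js_k$ and $s_ks_j$ are defined and agree on $[A_j\otimes A_k,X]$. Any morphism from $X$ to a $J$-algebra extends uniquely to $X^\sharp$.
\end{lem}

\begin{proof}
We have $\alpha\,\iota\langle\wg,h\rangle=\langle\wg\cup\{\alpha\},h\rangle$. Moreover, $(\wg,h)$ is a normal form for $[A_j,X]$ if and only if $(\wg\cup\{\alpha\},h)$ is a normal form for $X$. This proves (F1), and shows that the letters dividing a non-null element of $X^\sharp$ are those of its normal form. In (F2), the normal form of $\alpha f=\beta g$ is therefore $(\wg\cup\{\alpha,\beta\},h)$ for some $\wg$ and $h$, and $\iota\langle\wg,h\rangle\in[A_j\otimes A_k,X^\sharp]$ is the required element.

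Both $s_js_k$ and $s_ks_j$ are defined on any $\iota\langle\wg,h\rangle\in[A_j\otimes A_k,X^\sharp]$. They agree, since both values at $b\otimes b'$ are obtained by adding $b$ and $b'$ to $\wg$. The case $\wg=\varnothing$ is the second sentence of the lemma. For (F3), it is now enough to show that a non-null $H\in[A_j\otimes A_k,X^\sharp]$ is in the image of $\iota$ if $\alpha(\beta H)$ is defined. In that case $\beta H=\iota\langle\wg,h\rangle$ for some normal form $(\wg,h)$ for $[A_j,X]$. All members of $\beta H$ are divisible by the corresponding $\theta^*\beta$, so $\beta\in\wg$ by Lemma \ref{iota}. Applying (F1) to members, we get $H=\iota\langle\wg\setminus\{\beta\},h\rangle$.

If $\alpha f=\langle\varnothing,x\rangle$ is non-null then $\alpha$ divides $x$ in $X$ by Lemma \ref{normal}, so $f\in D_jX$ by (F1). The null case is obvious, hence the inclusion is closed.

Finally, let $\phi\colon X\to Z$ be a morphism to a $J$-algebra. Since the operations of $Z$ commute, $(\wa,g)\mapsto\wa(\phi g)$ is a well defined map of presheaves $\Pi X\to Z$. It is constant on components, and the induced map $X^\sharp\to Z$ commutes with the $s_j$ by their definition. This extension is unique because $\langle\wa,g\rangle=\wa g$ in $X^\sharp$.
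\end{proof}

The next lemma is the only homotopical step. We use two standard facts. First, levelwise homotopy colimits are homotopy colimits in any left Bousfield localization of $\C N$. In particular, diagonals of simplicial objects and homotopy orbits preserve weak equivalences. Second, if a finite group $G$ acts on an inclusion $K\subset K'$, freely on the complement, then $K'/G$ is the levelwise homotopy push-out of $K/G\leftarrow K_{hG}\to K'_{hG}$. Hence $K/G\to K'/G$ is a trivial cofibration if $K\subset K'$ is.

\begin{lem}\label{acyclic}
If $X$ is factorial then $X\subset X^\sharp$ is a trivial cofibration.
\end{lem}

\begin{proof}
Let $\Pi_p$ be the presheaf of chains $(\wa_0,g_0)\leq\dots\leq(\wa_p,g_p)$ in $\Pi X$, including the null chain in the pointed case. For each shape, $\Pi_\bullet(z)_n$ is the nerve of a poset whose components have greatest elements. Therefore the map from the diagonal of $\Pi_\bullet$ to $X^\sharp$ is a levelwise weak equivalence. The constant chains with empty word define a map from the constant simplicial object $X$ to $\Pi_\bullet$. It suffices to prove that each $X\to\Pi_p$ is a trivial cofibration.

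A non-null chain is the same as a word $\wa_p$, a function $\wa_p\to\{0,\dots,p\}$ recording where each letter first appears, and a non-null element
$$g_p\in D_{\wa_p\setminus\wa_0}[A_{\wa_0},X]\subset[A_{\wa_p},X].$$
If we enumerate the $r$ letters of $\wa_p$, this subpresheaf only depends on the list $\tau=((j_1,l_1),\dots,(j_r,l_r))$ of their types and first appearances. Its definition makes sense for any such list, and we denote it by $H_\tau$.

Filter $\Pi_p$ by the subpresheaves $\Pi_p^r$ of chains where $\wa_p$ has at most $r$ letters. This filtration is exhaustive and $\Pi^0_p=X$. For $r>0$, consider the $\Sigma_r$-equivariant trivial cofibration
$$K\subset K'\quad=\quad\coprod_\tau\,(j_1\odot\dots\odot j_r)\otimes H_\tau .$$
By \eqref{day}, a non-null element of $K'$ consists of a list $\tau$, triples $(T_i,j_i,b_i)$ with disjoint supports, and an element of $H_\tau$. It lies outside $K$ exactly when all these triples are letters. Our convention on triples thus defines a map $K'/\Sigma_r\to\Pi_p^r$. It takes $K/\Sigma_r$ to $\Pi^{r-1}_p$ and is bijective between the complements. Hence $\Pi_p^{r-1}\subset\Pi^r_p$ is a push-out of $K/\Sigma_r\to K'/\Sigma_r$. Outside $K$ the supports are disjoint and non-empty, so $\Sigma_r$ acts freely there, and this last map is a trivial cofibration.
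\end{proof}

\begin{proof}[Proof of Theorem \ref{monad}]
Given a presheaf $X$, let $X_0=X$ with each $D_jX_0$ the initial presheaf. This partial algebra is factorial, since no operation is defined on a non-null element. Put $X_{\mu+1}=X_\mu^\sharp$ and, at limit ordinals, $X_\lambda=\bigcup_{\mu<\lambda}X_\mu$ and $D_jX_\lambda=\bigcup_{\mu<\lambda}D_jX_\mu$.

We check by induction that all $X_\lambda$ are factorial and all inclusions $X_\mu\subset X_\lambda$ are closed. Successors are covered by Lemma \ref{step}. At a limit ordinal only (F3) needs an argument. If $\alpha(\beta h)$ is defined then $\beta h\in D_jX_\mu$ for some $\mu<\lambda$, so the members of $\beta h$ lie in $X_\mu$. Since $X_\mu\subset X_\lambda$ is closed, $h\in[A_j,D_kX_\mu]$. Thus $\alpha(\beta h)$ is already defined in $X_\mu$, where (F3) holds.

Take a regular cardinal $\kappa$ such that all functors $[A_j,-]$ preserve $\kappa$-filtered colimits. By Lemma \ref{step}, $X_\kappa$ is a $J$-algebra and it is free on $X$. By Lemma \ref{acyclic}, $X\to X_\kappa=UFX$ is a trivial cofibration.

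The rest is formal. The functor $U$ creates limits and sufficiently filtered colimits. The category of $J$-algebras is built from $\C N$ by inserters and equifiers of accessible functors, so it is locally presentable \cite[2.47, 2.72 and 2.76]{AR94}. If $X'$ is a $J$-algebra then so is any $[Y,X']$, and the commutativity axiom says that each $s_j\colon[A_j,X']\to[B_j,X']$ is a morphism. For another $J$-algebra $X$, let $\Hom(X,X')$ be the equalizer of the two maps
$$[X,X']\rightrightarrows\prod_{j\in J}\big[[A_j,X],[B_j,X']\big]$$
induced by the operations of $X$ and of $X'$. Both are morphisms, so $\Hom(X,X')$ is a $J$-algebra.

Call a map $X_1\otimes\dots\otimes X_n\to X'$ in $\C N$, $n\geq0$, a multimorphism if all adjoints $X_i\to[\bigotimes_{l\neq i}X_l,X']$ are morphisms. Multimorphisms form a symmetric multicategory. It is closed, since multimorphisms $(X_1,\dots,X_n,X)\to X'$ correspond to multimorphisms $(X_1,\dots,X_n)\to\Hom(X,X')$. Multimorphisms with a fixed source form an accessible limit preserving functor of the target, so there is a universal one. By closedness, it remains universal in the presence of further variables. Hence the multicategory comes from a closed monoidal category, compare \cite{Her00}. Maps $Y'\to\Hom(FY,X')$ in $\C N$ are the same as morphisms $FY\to[Y',X']$, so $\Hom(FY,X')\cong[Y,X']$. Therefore multimorphisms $(FY_1,\dots,FY_n)\to X'$ are the same as maps $Y_1\otimes\dots\otimes Y_n\to X'$, i.e.~$F$ is monoidal.
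\end{proof}

We turn to the construction of the model $\C M$ in Theorem \ref{general}. We work in the pointed case if $\C C$ is pointed, and in the unpointed case otherwise. We write $\mathcal P(-)$ for $\infty$-categories of presheaves of spaces.

Choose $\kappa$ such that $\C C$ is $\kappa$-accessible and the $\kappa$-compact objects form a monoidal subcategory $\C D$. Then $\mathcal P(\C D)\to\C C$ is a Bousfield localization, i.e.~it has a fully faithful right adjoint. Under hypothesis (b) we remove the initial objects from $\C D$. What is left is still a monoidal subcategory. The right adjoint is still fully faithful, since a presheaf on the $\kappa$-compact objects which is contractible at the initial object is then right Kan extended from the other objects. By \cite[Theorem 0.1]{Ara25}, every small monoidal $\infty$-category is a monoidal localization of an ordinary monoidal category. Let $\C A\to\C D$ be such a localization, with $\C A$ permutative.

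Let $\C B$ be obtained from $\C A$ by adding a new strict tensor unit $u$, with
$$\C B(a,u)=\C A(a,\unit),\qquad\C B(u,a)=\varnothing,\qquad\C B(u,u)=\{\mathrm{id}\},\qquad a\in\C A.$$
Composition, tensor products of maps and symmetries are determined by the faithful monoidal functor $\C B\to\C A$ sending $u$ to $\unit$. This functor has a fully faithful left adjoint, the inclusion. The tensor product $\C E=\C E(\C B)\to\C B$ has a fully faithful right adjoint, given by one-element families. So both are localizations, and we obtain a monoidal Bousfield localization
$$L\colon\mathcal P(\C E)\longrightarrow\mathcal P(\C A)\longrightarrow\mathcal P(\C D)\longrightarrow\C C.$$
In the pointed case we tensor it with pointed spaces, which does not change $\C C$ \cite[4.8.1.21 and 4.8.2.11]{Lur17}. In both cases the injective model structure on $\C N$ is a model of the source of $L$, by the characterization of Day convolution in \cite[4.8.1.12]{Lur17}. We endow $\C N$ with the left Bousfield localization whose weak equivalences are the maps inverted by $L$ \cite[\S A.3.7]{Lur09}. It is a monoidal model category, because all objects are cofibrant and $L$ is monoidal and preserves colimits. It is a model of $\C C$.

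Let $\C E_+\subset\C E$ consist of the families with at least one entry in $\C A$. This is a sieve, as there are no maps from $u$ to objects of $\C A$. Hence the part of a presheaf $X$ lying over $\C E_+$ is a subpresheaf $X_+$. The presheaves with $X=X_+$ form a coreflective subcategory $\C N_+\subset\C N$, equivalent to presheaves on $\C E_+$, and $\C N\otimes\C N_+\subset\C N_+$ by \eqref{day}. Its inclusion is the homotopy left Kan extension, and $\C E_+\to\C A$ has a fully faithful right adjoint. So, as above, $\C N_+$ is a simplicial combinatorial model category whose cofibrations are the monomorphisms and whose weak equivalences are those of $\C N$. Let $I_+$ and $J_+$ be sets of generating cofibrations and generating trivial cofibrations of $\C N_+$.

Let $V=h_{(u)}$, and let $\rho\colon\unit=h_\varnothing\to V$ be induced by the unique map $\varnothing\to(u)$. It is a trivial cofibration, bijective at the empty family. The subpresheaf $V_+$ is represented by the unit of $\C A$, so $V_+\subset V$ is also a weak equivalence. We define
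$$J=\{\rho\}\cup J_+\qquad\text{or}\qquad J=\{\rho\}\cup\{\,j\amalg h_z\mid j\in J_+,\ z\in\C E_+\}$$
in the pointed and in the unpointed case, respectively, with $z$ running over a skeleton. Theorem \ref{monad} applies. Let $\C M$ be the category of $J$-algebras. Its initial object is the initial presheaf. We say that $f$ is a \emph{weak equivalence} in $\C M$ if $Uf$ is one in $\C N$, and a \emph{fibration} if $(Uf)_+$ is one in $\C N_+$. By Theorem \ref{monad}, $F$ preserves weak equivalences, and the unit and counit of the adjunction are weak equivalences.

\begin{lem}\label{positive}
For any $J$-algebra $X$, the inclusion $X_+\subset X$ is a weak equivalence in $\C N$. The presheaf $X_+$ is fibrant in $\C N_+$ if $X$ is not initial, and for all $X$ under hypothesis \textup{(a)} or \textup{(b)}.
\end{lem}

\begin{proof}
The operation $s_\rho$ is adjoint to a retraction $V\otimes X\to X$ of $\rho\otimes X$. It restricts to a retraction of $\rho\otimes X_+$. Both retractions are weak equivalences. Restricting them to $V_+$, we obtain maps in $\C N$
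$$V_+\otimes X_+\longrightarrow V_+\otimes X\longrightarrow X_+\longrightarrow X$$
such that both composites of two consecutive arrows are weak equivalences. The first claim follows from the 2-out-of-6 property.

Any map $A_j\to X$ extends to $B_j$, for $j\in J$. In the pointed case this proves that $X_+$ is fibrant. In the unpointed case, if $X$ is non-empty then the middle arrow above shows that there is some map $h_z\to X$ with $z\in\C E_+$. So we can again extend along all maps in $J_+$. Under hypothesis (b), no $L(h_z)$ maps to the initial object of $\C C$. Then a trivial cofibration with empty source has empty target, and the empty presheaf is fibrant.
\end{proof}

\begin{prop}\label{model}
The category $\C M$ is a simplicial combinatorial model of $\C C$ satisfying the very strong unit axiom. If all its objects are fibrant then it satisfies the monoid axiom.
\end{prop}

\begin{proof}
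We transfer the model structure of $\C N_+$ along the right adjoint $X\mapsto X_+$ of $F\colon\C N_+\to\C M$. By Lemma \ref{positive}, this functor creates weak equivalences. We must check that any relative $FJ_+$-cell complex $f\colon X\to Y$ is a weak equivalence. If $X$ is fibrant then so is $Y$, by Lemma \ref{positive}, and $[\Delta^1,Y]\to Y\times Y$ is a fibration. Lifting against $X\to *$ and against this fibration shows that $f$ is a simplicial homotopy equivalence. This is Quillen's path object argument. If $X$ is not fibrant then it is empty. Attach cells one at a time. The first attachment, if any, is then a map in $FJ_+$ with non-empty target, hence a weak equivalence, and the previous case applies to the rest of $f$.

The simplicial structure is induced by the monoidal functor $F$ restricted to simplicial sets. It is compatible with the model structure since cotensors are computed levelwise. The push-out product axiom holds for the generating sets $FI_+$ and $FJ_+$ since $F$ is monoidal, hence it holds in general. For the same reason, $FY\otimes-$ preserves cofibrations for any $Y$ in $\C N$.

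Let us check the unit axiom. The operation $s_\rho$ on $F\unit$ provides a retraction $FV\to F\unit$ of $F\rho$. Let
$$q\colon\tilde\unit=FV_+\longrightarrow FV\longrightarrow F\unit.$$
Its source is cofibrant. For $Y$ in $\C N$, the map $q\otimes FY$ is the weak equivalence $F(V_+\otimes Y)\to F(V\otimes Y)$ followed by a retraction of the weak equivalence $F(\rho\otimes Y)$. So it is a weak equivalence, and in particular $q$ is. If $X$ is cofibrant then $F(X_+)\to X$ is a weak equivalence between cofibrant objects, which $\tilde\unit\otimes-$ preserves. Hence $q\otimes X$ is a weak equivalence.

Let us identify $\C M_\infty$. The objects which are cofibrant or isomorphic to some $FY$ form a monoidal subcategory $\C M'\supset\C M^\flat$. The functor $\tilde\unit\otimes-$ takes $\C M'$ to cofibrant objects, and it is naturally weakly equivalent to the identity there. Therefore the tensor product preserves weak equivalences in $\C M'$, and the inclusions $\C M^\flat\subset\C M'\subset\C M$ induce equivalences on localizations. So does $F\colon\C N\to\C M$. Hence the monoidal functor $F\colon\C N\to\C M'$ induces a monoidal equivalence $\C C\simeq\C M_\infty$.

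For the very strong unit axiom, put $G=\tilde\unit\otimes-$, $H=\Hom(\tilde\unit,-)$, $\varepsilon_X=q\otimes X$, and let $\nu_X\colon X\to HGX$ be the adjunction unit. We can suppose that $X$ is not initial. Then $X$ and $GX$ are fibrant, since in the unpointed case $GX$ receives a map from the non-empty presheaf $V_+\otimes UX$. For $Z$ fibrant, $H(\varepsilon_Z)\nu_Z\colon Z\to HZ$ is a weak equivalence by the unit axiom \cite[Lemma 4.2.7]{Hov99}. The maps $q\otimes\tilde\unit$ and $\tilde\unit\otimes q$ are weak equivalences between fibrant-cofibrant objects, so they are simplicial homotopy equivalences. Hence so are $H(\varepsilon_{GX})$ and $HG(\varepsilon_X)$. Taking $Z=GX$ we see that $\nu_{GX}$ is a weak equivalence, and therefore $\nu_X\varepsilon_X=HG(\varepsilon_X)\nu_{GX}$ is too. Since $H(\varepsilon_X)\nu_X$ is a weak equivalence, so is $\varepsilon_X$ by the 2-out-of-6 property.

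Finally, if all objects are fibrant then trivial cofibrations are split monomorphisms. Hence, for any trivial cofibration $j$ and any object $X$, the map $X\otimes j$ and its push-out product with $\partial\Delta^1\subset\Delta^1$ are split monomorphisms. So $X\otimes j$ has the left lifting property with respect to all maps $Y\to*$ and $[\Delta^1,Y]\to Y\times Y$. Relative cell complexes built from such maps inherit this property, so they are weak equivalences by the path object argument. This is the monoid axiom.
\end{proof}

\begin{proof}[Proof of Theorems \ref{pointed} and \ref{general}]
Only the statement about commutative monoids is left. A commutative monoid in $\C M$ is non-empty, hence fibrant, and its cotensors with simplicial sets are commutative monoids. The path object argument provides the transferred model structure on $\CMon(\C M)$, which is simplicial and combinatorial. The lax monoidal functor $LU$ induces a functor $\CMon(\C M)_\infty\to\CAlg(\C C)$ over $\C C$. Both forgetful functors to $\C C$ are conservative right adjoints, and that of $\CAlg(\C C)$ preserves geometric realizations. We follow the strategy of \cite[4.5.4.7]{Lur17}. By the monadicity criterion \cite[4.7.3.16]{Lur17}, it is enough to show that free objects are preserved and that $\CMon(\C M)_\infty\to\C C$ preserves geometric realizations.

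Any object of $\C C$ is represented by a cofibrant object $FY$ with $Y$ in $\C N_+$. The free commutative monoid on $FY$ is $F(\coprod_nY^{\otimes n}/\Sigma_n)$. Since $Y(\varnothing)$ has no non-null elements, \eqref{day} shows that $\Sigma_n$ acts freely on the non-null elements of $Y^{\otimes n}$. Orbits are therefore homotopy orbits, and we get the free $E_\infty$-algebra on $LY$.

A simplicial object in $\CMon(\C M)_\infty$ is represented by a projectively cofibrant simplicial object $X_\bullet$ in $\CMon(\C M)$ \cite[4.2.4.4]{Lur09}, and its colimit is the realization $|X_\bullet|$. This realization is computed in $\C M$, since realization in $\C M$ is a monoidal functor. In $\C N$, realization is the diagonal, which is always a homotopy colimit. So we must show that the natural map
$$c_X\colon|UX_\bullet|\longrightarrow U|X_\bullet|$$
is a weak equivalence. For a simplicial object of the form $FY_\bullet$, this follows from Theorem \ref{monad} and the 2-out-of-3 axiom applied to $|Y_\bullet|\to|UFY_\bullet|\to UF|Y_\bullet|$. The counit $FUX_\bullet\to X_\bullet$ is a weak equivalence between projectively fibrant diagrams in $\CMon(\C M)$, with cofibrant target. It thus has a section up to simplicial homotopy. The source and target of $c$ preserve simplicial homotopies, so $c_X$ is a retract of $c_{FUX}$ in the homotopy category of $\C N$. Hence it is a weak equivalence.
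\end{proof}

We now explain why the initial object is exceptional.

\begin{proof}[Proof of Proposition \ref{counter}]
Suppose that $\C C$ has a model where $\varnothing$ is fibrant. Let $t$ and $t'$ be coequalizers in $\C C$ of pairs $c\rightrightarrows\varnothing$ and $c'\rightrightarrows\varnothing$. We claim that there is a map $t\otimes t'\to\varnothing$. The pairs are represented by actual maps $f_0,f_1$ and $f'_0,f'_1$ with cofibrant sources, and $t\otimes t'$ is the colimit in $\C C$ of the external tensor product of these two diagrams in $\C M^\flat$. All objects in that diagram but $c\otimes c'$ are initial. Under the unique isomorphisms between initial objects, $f_i\otimes c'=f_i\otimes f'_l=c\otimes f'_l$ for all $i$ and $l$. So the diagram has a strictly commutative cocone with vertex $\varnothing$, which proves the claim.

Let $\C T$ be the $\infty$-category of spaces under $S^0$. Let $t$ be the coequalizer of the two retractions from $S^0\amalg*$ to the initial object $S^0$. Then $\Map_{\C T}(t,X)$ is the space of paths between the two marked points of $X$, so $t$ is an interval, i.e.~the terminal object of $\C T$. The tensor product of presentable $\infty$-categories $\C T\otimes\C T$ consists of the limit preserving functors $\C T^{\mathrm{op}}\to\C T$ \cite[4.8.1.17]{Lur17}. These are objects of $\C T$ with two maps from the terminal object, i.e.~spaces $X$ under $t\amalg t=S^1$. In these terms,
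$$\Map(t\otimes t,X)=\Map_{\C T}(t,\Map_{\C T}(t,X))$$
is the space of null-homotopies of $S^1\to X$. It is empty for the initial object $X=S^1$.

Let $\C C=\Sym(\C T)\otimes\Sym(\C T)$ be the free presentably monoidal $\infty$-category on two copies of $\C T$. It is the product of the $\Sym^a(\C T)\otimes\Sym^b(\C T)$, $a,b\geq0$. The tensor product of the two copies of $t$ is the previous object $t\otimes t$ in the factor $\C T\otimes\C T$. It admits no map to the initial object, so by the claim no model of $\C C$ has a fibrant initial object.
\end{proof}

The rest of the paper is devoted to applications, starting with the converse to Lewis's theorem.

\begin{proof}[Proof of Theorem \ref{lewis}]
Clearly $(2)\Rightarrow(1)$. For any model $\C M$, the monoidal functor $\C M^\flat\to\C C$ induces a map of $E_\infty$-monoids from the discrete commutative monoid $\C M(\unit,\unit)$ to $\End_{\C C}(\unit)$. It is surjective on $\pi_0$ if $\unit$ is fibrant and cofibrant. Hence $(1)\Rightarrow(3)$.

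Assume (3), and let $\C N$ and $\C M$ be as constructed above. Let $\Lambda$ be the free commutative monoid on the set $\pi_0\End_{\C C}(\unit)$. It is also a coproduct of copies of $\mathbb N$ as an $E_\infty$-monoid, so there is an $E_\infty$-map $\Lambda\to\End_{\C C}(\unit)$ which is surjective on $\pi_0$. Its adjoint is a map $\unit[\Lambda]\to\unit$ in $\CAlg(\C C)$. By Theorem \ref{general}, it is represented by a zigzag of length two in $\CMon(\C M)$ starting at $F\Lambda$. Applying $U$, we get maps of commutative monoids in $\C N$
$$\Lambda\stackrel{\sim}\longrightarrow R_0\stackrel{\sim}\longleftarrow R_1\longrightarrow R_2,\qquad R_0=UF\Lambda,$$
such that the unit $\unit\to R_2$ is a weak equivalence.

Let $R'$ be the realization in $\C N$ of the bar construction $R_0\otimes R_1^{\otimes\bullet}\otimes R_2$. It is a commutative monoid. Tensor products and realizations preserve all weak equivalences in $\C N$, so comparison with the bar construction $R_1\otimes R_1^{\otimes\bullet}\otimes R_2$ shows that $R_2\to R'$ is a weak equivalence. Hence so is $\unit\to R'$. The two maps $R_1\to R'$, through $R_0$ and through $R_2$, are homotopic via the $1$-simplices of the bar construction. Therefore the actual map $\Lambda\to R_0\to R'$ represents $\unit[\Lambda]\to\unit$ in the homotopy category. We conclude that the commutative monoid $R=FR'$ in $\C M$ has two properties. First, $FY\to R\otimes FY=F(R'\otimes Y)$ is a weak equivalence for any $Y$. Second, every map from the unit to $R$ in the homotopy category is represented by a map in $\C M$, coming from an element of $\Lambda$.

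The model structure of $\C M$ transfers to $R$-modules, by the argument in Proposition \ref{model}. Indeed, non-initial modules are fibrant, and the maps in $R\otimes FJ_+$ are weak equivalences by the first property. The push-out product axiom is clear on generators. The very strong unit axiom holds since $(R\otimes q)\otimes_RX=q\otimes X$. For $X$ cofibrant in $\C M$, the map $X\to R\otimes X$ is a weak equivalence, by the first property and comparison with $F(X_+)\to X$. So $R\otimes-$ is a monoidal Quillen equivalence, and $R$-modules form a combinatorial model of $\C C$.

Now apply Theorem \ref{muro} to $R$-modules. The unit $R$ becomes cofibrant. By the second property, any map of $R$-modules $R\otimes\tilde\unit\to R$ factors through $R\otimes q$ up to homotopy, so $R$ remains fibrant. This proves $(3)\Rightarrow(2)$.
\end{proof}

Berger and Moerdijk \cite{BM03} lift model structures to operads and their algebras under the assumption that there is a lax monoidal fibrant replacement functor. Such a functor was constructed for orthogonal spectra in \cite{Kro07}. In our models the identity will do.

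\begin{cor}
Under hypothesis \textup{(a)} or \textup{(b)}, the algebras over any coloured symmetric operad in $\C M$ carry a transferred model structure in which all objects are fibrant.
\end{cor}

This follows from the path object argument, since the cotensor with $\Delta^1$ is a lax monoidal functor. Finally, the model structures on enriched categories and operads in \cite{BM13,Cav14} require, among other things, a right proper base with cofibrant unit. A model category where all objects are fibrant is right proper, so Theorems \ref{muro} and \ref{general} show that these two demands are no restriction on a pointed homotopy theory.

\begin{cor}
A presentably monoidal $\infty$-category satisfying \textup{(a)} or \textup{(b)} has a right proper combinatorial model with cofibrant unit which satisfies the monoid axiom.
\end{cor}

We do not know whether $\C M$ is left proper. Nor do we know which $\C C$ have a model where the unit is cofibrant and all objects are fibrant. Condition (3) in Theorem \ref{lewis} is necessary for this.

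\end{document}
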